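\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\OO{{\mathcal O}}
\def\F{\mathcal{F}}
\def\I{\mathcal{I}}
\def\K{\mathcal{K}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\l{{\underline l}}
\def\n{{\underline n}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{introremark}{Remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Abelian flags, Pell equations and thresholds]{Abelian flags, Pell equations, and the thresholds of polarized abelian varieties}
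\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two vanishing thresholds of the ideal sheaf of a point on a polarized abelian variety of dimension $g\ge 3$. One of them is the base point freeness threshold. For the general member of any type $(d_1,\dots,d_g)$ we show that both are equal to $(d_1\cdots d_g)^{-1/g}$ up to a relative error $O((d_g/d_1)^{-\theta+\varepsilon})$, where $\theta=\min\{1/2,2/g\}$ and the constant depends only on $\varepsilon$. For threefolds and fourfolds this exponent is optimal. By means of semihomogeneous vector bundles we also compute the thresholds exactly for infinitely many types in each dimension, and for open sets of polarizations on certain simple abelian varieties. It follows that every totally real number field is generated by the base point freeness threshold of a simple polarized abelian variety.
\end{abstract}

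\maketitle

The base point freeness threshold of a polarized abelian variety was introduced by Jiang and Pareschi (\cite{JP}). By their work and by Caucci's (\cite{C}) it controls projective normality and syzygies. Alvarado and Pareschi (\cite{AP}) identified it as the slope from which on the simple semihomogeneous vector bundles are globally generated. They paired it with a second threshold, which corresponds to the first one under duality, and they obtained lower bounds depending on the type of the polarization. They also raised the problem of finding upper bounds, that is, global generation criteria for semihomogeneous bundles (\cite[\S6.1]{AP}).

For surfaces these invariants are now well understood. In Picard number one they are given by the least solution of a Pell equation. This is due to Rojas (\cite{R}) and Ito (\cite{I4}), who used the bound of \cite{AP}. In higher Picard number they can be irrational, as found by Ito and, independently, by Li, Song and Wang (see \cite{I4}, \cite{La}). Lahoz (\cite{La}) proved that all vanishing thresholds on abelian surfaces are at most quadratic over $\Q$. For general abelian varieties of higher dimension the main estimates are those of Ito, obtained by specializing to varieties with a complete flag of abelian subvarieties. They determine the base point freeness threshold up to a factor at most $2$ for an arbitrary type (\cite{I3}), and up to a factor $1+O(d^{-1/g})$ for the type $(1,\dots,1,d)$ (\cite{I2}).

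This paper is about dimension at least three. We work over $\mathbb C$, and we do two things:\\
(a) we estimate both thresholds of the general abelian variety of every type, with the optimal exponent in the error term in dimension three and four;\\
(b) we compute some thresholds exactly. This proves the optimality in (a), and it produces thresholds of arbitrary degree over $\Q$.

\subsection{Thresholds. } Let $(A,\l)$ be a polarized abelian variety of dimension $g$ and type $(d_1,\dots,d_g)$, so that $\chi(\l)=d_1\cdots d_g$. Let $\I_e$ be the ideal sheaf of the origin. In terms of the cohomological ranks of its $\Q$-twists (Subsection \ref{subs:ranks}), the two thresholds are
\begin{align*}
\beta^0_A(\l)&=\sup\{\lambda\in\Q^+\>|\>h^0(\I_e\langle\lambda\l\rangle)=0\},\\
\beta^1_A(\l)&=\inf\{\lambda\in\Q^+\>|\>h^1(\I_e\langle\lambda\l\rangle)=0\}.
\end{align*}
The second one is the base point freeness threshold. Let $E_{\lambda\l}$ be a simple semihomogeneous bundle of slope $\lambda\l$. It is globally generated if and only if $\lambda>\beta^1_A(\l)$, and its non-zero sections have no zeroes if and only if $\lambda<\beta^0_A(\l)$ (\cite[Proposition 3.3]{AP}). Riemann--Roch gives
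\begin{equation}\label{eq:RR}
\beta^0_A(\l)\le\chi(\l)^{-1/g}\le\beta^1_A(\l).
\end{equation}
So a bound for the ratio $\beta^1_A(\l)/\beta^0_A(\l)$ locates both thresholds at once.

\subsection{Summary of results. } Let $m=\chi(\l)^{1/g}$ and
\[
R_k=\frac{m^k}{d_1\cdots d_k}\qquad(0\le k\le g).
\]
These numbers are at least $1$, and they do not change if $\l$ is replaced by a multiple. We set
\[
R=\max\{R_1,R_2\}\quad\hbox{if } g=3,\qquad R=\min\{R_2,R_{g-2}\}\quad\hbox{if } g\ge4.
\]
For instance, for a primitive polarization on a threefold $R^3=\max\{\chi(\l),\chi(\hat\l)\}$, where $\hat\l$ is the dual polarization.

\begin{theoremalpha}\label{thm:A}
For every $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$ such that, for all $g\ge3$ and all types, the general polarized abelian variety of that type satisfies
\[
\frac{\beta^1_A(\l)}{\beta^0_A(\l)}\le 1+\frac{C_\varepsilon}{R^{\,1-\varepsilon}}\>.
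\]
\end{theoremalpha}

\begin{corollaryalpha}\label{cor:B}
Let $\theta=\min\{\frac12,\frac2g\}$ and $\delta=C_\varepsilon(d_g/d_1)^{-\theta+\varepsilon}$. For $(A,\l)$ as in Theorem \ref{thm:A},
\[
\frac{1}{(1+\delta)\sqrt[g]{\chi(\l)}}\le\beta^0_A(\l)\le\beta^1_A(\l)\le\frac{1+\delta}{\sqrt[g]{\chi(\l)}}\>.
\]
In particular, for $\lambda\in\Q^+$ the bundle $E_{\lambda\l}$ is globally generated as soon as $\chi(E_{\lambda\l})>(1+\delta)^g\rk E_{\lambda\l}$.
\end{corollaryalpha}

For the type $(1,\dots,1,d)$ this doubles the exponent in Ito's estimate, up to $\varepsilon$. The proof builds on his method of flags (\S\ref{sect:flags}). With a complete flag the largest losses occur at the first and at the last step. We avoid them by letting the flag begin and end with a surface. The difficulty is that the thresholds of a surface of type $(1,n)$ depend very irregularly on $n$, through the Pell equation, and that the estimate leaves room for only a bounded number of choices of $n$. So we have to show that one of these choices has a large least solution. This is done in \S\ref{sect:pell}.

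The next result gives exact values. The integers $r$ and $c$ in it are the rank and the Euler characteristic of $E_{\l/M}$.

\begin{theoremalpha}\label{thm:C}
Let $M$ be a positive integer such that $d_k\,|\,M\,|\,d_{k+1}$ for some $k$ with $1\le k\le g-1$. Let
\[
r=\frac{M^k}{d_1\cdots d_k},\qquad c=\frac{d_{k+1}\cdots d_g}{M^{g-k}},
\]
and assume that $|c-r|=1$. Then the general $(A,\l)$ of type $(d_1,\dots,d_g)$ has
\[
\{\beta^0_A(\l),\beta^1_A(\l)\}=\Bigl\{\frac1M,\frac r{cM}\Bigr\}.
\]
\end{theoremalpha}

For example $\beta^1_A(\l)=\frac12$ for the general member of type $(1,3,\dots,3,6)$, so the lower bound of \cite[Corollary E]{AP} for this type is attained. More importantly, Theorem \ref{thm:C} provides types of threefolds and of fourfolds, with $R$ arbitrarily large, whose general member has
\[
\frac{\beta^1_A(\l)}{\beta^0_A(\l)}\ge1+\frac1R\>.
\]
Thus \emph{for $g=3,4$ the exponent in Theorem \ref{thm:A} is optimal}. The same holds for Corollary \ref{cor:B} (Remark \ref{rem:optimal}).

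Finally we turn to polarizations which are not proportional to the slope of the bundle. The following theorem extends to all dimensions a formula proved by Ito for surfaces (\cite[Theorem 1.3 and \S4]{I4}).

\begin{theoremalpha}\label{thm:D}
Let $E$ be a simple semihomogeneous bundle on an abelian variety $A$, of rank $r$ and ample slope $\eta$. Assume that $\chi(E)=r+1$ and that $E$ is globally generated outside a closed subset of codimension at least two. Let $\n$ be a polarization on $A$, and let $\lambda_1\le\dots\le\lambda_g$ be the roots of the polynomial $(\eta-t\n)^g$. If $r\lambda_g<(r+1)\lambda_1$ then
\[
\beta^0_A(\n)=\frac r{r+1}\lambda_g.
\]
\end{theoremalpha}

\begin{corollaryalpha}\label{cor:E}
Let $K\subset\R$ be a totally real number field, and let $g\ge2$ be a multiple of $[K:\Q]$. There is a simple polarized abelian variety $(A,\l)$ of dimension $g$ such that
\[
\Q(\beta^1_A(\l))=K.
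\]
Moreover the function $t\mapsto h^1(\I_e\langle t\l\rangle)$ vanishes to order exactly $g/[K:\Q]$ as $t$ tends to $\beta^1_A(\l)$ from below.
\end{corollaryalpha}

For comparison, on a surface the order of vanishing at an irrational threshold is always one (\cite[Theorem F]{La}).

\begin{introremark}
These results fall short of a full analogue of the theorem of Rojas and Ito, which would give the exact thresholds of the very general member of every type. In particular we do not decide whether, for $g\ge3$, equality can hold in (\ref{eq:RR}) when $\chi(\l)$ is not a $g$-th power. The last section comments on this problem.
\end{introremark}

\section{Notation and background material. }

\subsection{$\Q$-polarizations. }\label{subs:pol} We regard a class $\eta\in\NS(A)_\Q$ as a Hermitian form on the tangent space $T_eA$, and we set $\chi(\eta)=\eta^g/g!$. Up to a positive constant depending only on $A$ and on a basis of $T_eA$, this is the determinant of the form. An ample class is called a \emph{$\Q$-polarization}. We write $\eta>\xi$ if $\eta-\xi$ is ample.

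Let $\eta$ be a $\Q$-polarization and let $B\subset A$ be an abelian subvariety, with quotient $\pi:A\to C$. We denote by $\eta_B$ the restriction of $\eta$ to $B$. If $B'$ is the complementary abelian subvariety with respect to $\eta$, then $B'\to C$ is an isogeny. The \emph{quotient $\Q$-polarization} $\eta_C$ is the class on $C$ whose pullback to $B'$ is $\eta_{B'}$. Equivalently,
\begin{equation}\label{eq:min}
\eta_C(w,w)=\min\{\eta(v,v)\>|\>d\pi(v)=w\}.
\end{equation}
We have $\chi(\eta)=\chi(\eta_B)\chi(\eta_C)$.

\subsection{Cohomological ranks. }\label{subs:ranks} Let $\F$ be a coherent sheaf on $A$ and let $\xi\in\NS(A)_\Q$. Choose $b>0$ such that $b^2\xi$ is the class of a line bundle $L$. Following \cite{JP},
\[
h^i(\F\langle\xi\rangle)=b^{-2g}\,h^i(A,b_A^*\F\otimes L\otimes P_\alpha),
\]
where $b_A$ is the multiplication by $b$ and $P_\alpha$ is the line bundle given by a general point $\alpha\in\widehat A$. These numbers do not depend on the choices. Under pullback by an isogeny they are multiplied by its degree (\cite[Lemma 2.3]{AP}). By definition they satisfy the K\"unneth formula, and they are subadditive in short exact sequences. Moreover $h^0(\OO_A\langle\xi\rangle)$ is $\chi(\xi)$ if $\xi$ is ample, and zero otherwise.

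If $\F$ is a sheaf on an abelian subvariety $B$, its ranks can be computed either on $A$ or on $B$. Indeed $b_A^{-1}(B)$ is the disjoint union of $b^{2(g-\dim B)}$ translates of $B$, and $\widehat A\to\widehat B$ is surjective.

\subsection{The ideal sheaf of a point. }\label{subs:point} For a $\Q$-polarization $\eta$ we write $h^i_A(\eta)=h^i(\I_e\langle\eta\rangle)$, and we define $\beta^i_A(\eta)$ as in the introduction. We will use the following facts.

\noindent\emph{(a) } The functions $t\mapsto h^i_A(t\eta)$ are continuous. For $t\in\Q^+$ we have $h^0_A(t\eta)=0$ if and only if $t\le\beta^0_A(\eta)$, and $h^1_A(t\eta)=0$ if and only if $t\ge\beta^1_A(\eta)$ (\cite{JP}, \cite[\S3]{AP}).

\noindent\emph{(b) Duality} (\cite[Theorem 3.6]{AP}). The dual polarization $\hat\l$ has type $(\hat d_1,\dots,\hat d_g)$ with $\hat d_j=d_1d_g/d_{g+1-j}$. For $i=0,1$,
\[
h^i_A(t\l)=\chi(\l)\,t^g\,h^{1-i}_{\widehat A}\Bigl(\frac{\hat\l}{d_1d_gt}\Bigr),\qquad
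\beta^i_A(\l)\,\beta^{1-i}_{\widehat A}(\hat\l)=\frac1{d_1d_g}.
\]

\noindent\emph{(c) Semicontinuity} (compare \cite[Theorem 3.1]{I2}). Let $s,t\in\Q^+$. If the inequalities $s\le\beta^0_A(\l)$ and $\beta^1_A(\l)\le t$ hold for one polarized abelian variety, then they hold for the general one of the same type. Indeed, by (a) they mean that $h^0_A(s\l)=h^1_A(t\l)=0$. This is a Zariski open condition in families, and the moduli space is irreducible.

\subsection{Semihomogeneous vector bundles. }\label{subs:semihom} The slope of a vector bundle $E$ is the class $c_1(E)/\rk E\in\NS(A)_\Q$. By Mukai (\cite{M}) every class $\eta$ is the slope of a simple semihomogeneous bundle $E_\eta$, which is unique up to twisting by some $P_\alpha$. For $\eta$ ample, $h^0(E_\eta)=\chi(E_\eta)=\chi(\eta)\rk E_\eta$, and every twist $E_\eta\otimes P_\alpha$ is a translate of $E_\eta$ (\cite[Remark 3.2]{AP}). For every coherent sheaf $\F$ and general $\alpha$,
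\begin{equation}\label{eq:test}
h^i(A,\F\otimes E_\eta\otimes P_\alpha)=\rk E_\eta\cdot h^i(\F\langle\eta\rangle)
\end{equation}
(\cite[Proposition 2.2]{AP}). Finally, let $\lambda=a/b>0$ be in lowest terms and let $u=\prod_j\gcd(b,d_j)$. Then (\cite[Theorem 7.11]{M}, \cite[\S1.5]{AP})
\begin{equation}\label{eq:rank}
\rk E_{\lambda\l}=\frac{b^g}u,\qquad\chi(E_{\lambda\l})=\frac{a^g\chi(\l)}u.
\end{equation}

\subsection{Curves and surfaces. } On an elliptic curve both thresholds of a $\Q$-polarization $\eta$ are equal to $1/\chi(\eta)$.

For a positive integer $n$ let $\rho(n)$ be the least positive integer $r$ such that
\[
r(r+1)=ny^2
\]
for some positive integer $y$. This is the Pell equation $(2r+1)^2-4ny^2=1$. If $n$ is a square there is no solution, and we set $\rho(n)=\infty$. Consider an abelian surface of Picard number one with a polarization of type $(1,n)$. Its thresholds are both $1/\sqrt n$ if $n$ is a square. Otherwise they are $y/(r+1)$ and $y/r$, where $(r,y)$ is the least solution (\cite[Theorem A]{R}, \cite[Proposition 3.1 and Remark 3.4]{I4}). We will use this in the following homogeneous form.

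\begin{theorem}[Rojas, Ito]\label{thm:RI}
Let $S$ be an abelian surface of Picard number one, and let $\eta$ be a positive rational multiple of a polarization of type $(1,n)$. Then
\[
\beta^1_S(\eta)\sqrt{\chi(\eta)}=\Bigl(1+\frac1{\rho(n)}\Bigr)^{1/2},\qquad
\beta^0_S(\eta)\sqrt{\chi(\eta)}=\Bigl(1+\frac1{\rho(n)}\Bigr)^{-1/2}.
\]
\end{theorem}

\section{Flags of abelian subvarieties}\label{sect:flags}

The idea of bounding $\beta^1$ by means of abelian subvarieties is Ito's (\cite{I1}, \cite{I2}, \cite{I3}). We need a version which treats both thresholds and keeps track of the types of the two-dimensional quotients.

\subsection{The ideal sheaf of an abelian subvariety. }

\begin{lemma}\label{lem:quotient}
In the notation of Subsection \ref{subs:pol},
\[
h^i(\I_B\langle\eta\rangle)=\chi(\eta_B)\,h^i_C(\eta_C).
\]
\end{lemma}

\begin{proof}
The addition map $\sigma:B\times B'\to A$ and the projection $\psi:B'\to C$ are isogenies of the same degree, namely the order of $B\cap B'$. Since $\I_B=\pi^*\I_e$, we have
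\[
\sigma^*\I_B=\OO_B\boxtimes\psi^*\I_e,\qquad\sigma^*\eta=\eta_B\boxplus\psi^*\eta_C.
\]
The K\"unneth formula gives $(\deg\sigma)\,h^i(\I_B\langle\eta\rangle)=\chi(\eta_B)\,(\deg\psi)\,h^i_C(\eta_C)$.
\end{proof}

Consider a flag of abelian subvarieties $0=B_0\subset B_1\subset\dots\subset B_s=A$. Its \emph{graded pieces} are the abelian varieties $C_i=B_i/B_{i-1}$, each equipped with the quotient $\eta_i$ of the $\Q$-polarization $\eta_{B_i}$.

\begin{corollary}\label{cor:flag}
We have
\[
\min_i\beta^0_{C_i}(\eta_i)\le\beta^0_A(\eta)\le\beta^1_A(\eta)\le\max_i\beta^1_{C_i}(\eta_i).
\]
\end{corollary}

\begin{proof}
The sequence $0\to\I_B\to\I_e\to\I_{e/B}\to0$ and Lemma \ref{lem:quotient} give
\[
h^j_A(t\eta)\le\chi(t\eta_B)\,h^j_C(t\eta_C)+h^j_B(t\eta_B)
\]
for $t\in\Q^+$ and $j=0,1$. Take $B=B_{s-1}$, and conclude by Subsection \ref{subs:point}(a) and induction on $s$.
\end{proof}

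\subsection{Flags with prescribed degrees. }

\begin{proposition}\label{prop:flags}
Let $(d_1,\dots,d_g)$ be a type. Let $n_1,\dots,n_{g-1}$ be positive integers, and set $n_0=n_g=1$. Let $0=k_0<k_1<\dots<k_s=g$. Then there are a polarized abelian variety $(A,\l)$ of the given type and a flag $(B_i)$ in $A$ such that
\[
\dim B_i=k_i,\qquad\chi(\l_{B_i})=d_1\cdots d_{k_i}\,n_{k_i},
\]
and such that all graded pieces $(C_i,\eta_i)$ have Picard number one. For $g\ge3$ we have moreover:
\begin{enumerate}
\item if $k_1=2$ and $n_1=1$, then $\eta_1$ is a multiple of a polarization of type $(1,\,n_2d_2/d_1)$;
\item if $k_{s-1}=g-2$, then $\eta_s$ is a rational multiple of a polarization of type $(1,\,n_{g-2}d_g/d_{g-1})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the mutually inverse integral matrices
\[
U=\begin{pmatrix}n_1&\cdots&n_{g-1}&1\\-1&&&0\\&\ddots&&\vdots\\&&-1&0\end{pmatrix},\qquad
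U^{-1}=\begin{pmatrix}0&-1&&\\ \vdots&&\ddots&\\0&&&-1\\1&n_1&\cdots&n_{g-1}\end{pmatrix}.
\]
Expanding along its last column, we see that the leading $k\times k$ minor of $U$ is $n_k$. So the matrix $P=\mathrm{diag}(d_1,\dots,d_g)\,U$ has elementary divisors $d_1,\dots,d_g$ and leading minors $d_1\cdots d_kn_k$.

On $\Lambda=\Z^g\oplus\Z^g$ take the alternating form
\[
\omega=\begin{pmatrix}0&P\\-P^t&0\end{pmatrix},
\]
which has type $(d_1,\dots,d_g)$. Let $\Lambda_k$ be the primitive sublattice spanned by the first $k$ basis vectors of each of the two summands. The restriction of $\omega$ to $\Lambda_k$ has Pfaffian $\pm d_1\cdots d_kn_k$, so it is non-degenerate. Hence $\Lambda\otimes\R$ is the orthogonal sum of the symplectic spaces
\[
V_i=(\Lambda_{k_i}\otimes\R)\cap(\Lambda_{k_{i-1}}\otimes\R)^\perp.
\]
On each $V_i$ choose a very general complex structure for which $\omega$ is the imaginary part of a positive Hermitian form. Then $A=(\Lambda\otimes\R)/\Lambda$ is an abelian variety, $\omega$ defines a polarization $\l$, and the tori $B_i=(\Lambda_{k_i}\otimes\R)/\Lambda_{k_i}$ form a flag with the required degrees. The piece $C_i$ is the quotient of $V_i$ by the orthogonal projection of $\Lambda_{k_i}$, and $\eta_i$ is given by $\omega|_{V_i}$. By the choice of the complex structure, $C_i$ has Picard number one.

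In case (1) the leading $2\times2$ block of $P$ is $d_1$ times the matrix
$\left(\begin{smallmatrix}1&n_2\\-d_2/d_1&0\end{smallmatrix}\right)$,
whose elementary divisors are $1$ and $n_2d_2/d_1$.

In case (2) the form induced on $\Lambda/\Lambda_{g-2}$ is given by the Schur complement $S$ of the leading $(g-2)\times(g-2)$ block of $P$. The matrix $S^{-1}$ is the lower right $2\times2$ block of $P^{-1}=U^{-1}\mathrm{diag}(d_1,\dots,d_g)^{-1}$. Thus
\[
d_gS^{-1}=\begin{pmatrix}0&-1\\n_{g-2}d_g/d_{g-1}&n_{g-1}\end{pmatrix}.
\]
So $S$ is a rational multiple of the adjugate of this integral matrix, and the adjugate has elementary divisors $1$ and $n_{g-2}d_g/d_{g-1}$.
\end{proof}

\section{Pell equations in short intervals}\label{sect:pell}

The number $\rho(n)$ can be as small as about $\sqrt n$, since $\rho(r^2+r)=r$. The next proposition shows that among a bounded number of consecutive integers $n$ there is one with $\rho(n)$ almost as large as $n$. The uniformity in the factor $a$ is what allows us to treat all types.

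\begin{proposition}\label{prop:pell}
For every $\varepsilon\in(0,1)$ there is an integer $\kappa$ with the following property. For every positive integer $T$ there is an integer $N_0$ such that, for all integers $N\ge N_0$ and $a\ge1$, at most $\kappa$ of the indices $j\in\{1,\dots,T\}$ satisfy
\begin{equation}\label{eq:small}
\rho(a(N+j))\le N^{1-\varepsilon}.
\end{equation}
\end{proposition}

\begin{proof}
Let $k=\max\{3,\lceil1/\varepsilon\rceil\}$ and $\kappa=k\lceil4/\varepsilon\rceil$. Assume that $N\ge4$ and that (\ref{eq:small}) holds for more than $\kappa$ indices. We will bound $N$ in terms of $\varepsilon$ and $T$.

For such an index $j$ let $(r_j,y_j)$ be the least solution of $r(r+1)=a(N+j)y^2$. Set $s=\sqrt{aN}$, so that $s^2\ge N$. Since $s^2y_j^2\le2r_j^2$, we have
\begin{equation}\label{eq:y}
y_j\le\frac{2N^{1-\varepsilon}}s\le N.
\end{equation}
The interval $[1,N]$ is covered by $\lceil4/\varepsilon\rceil$ intervals of the form $[Y,YN^{\varepsilon/4}]$. So we can find $Y\ge1$ and a set $J$ of $k$ indices satisfying (\ref{eq:small}) such that
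\begin{equation}\label{eq:bin}
Y\le y_j\le YN^{\varepsilon/4}\qquad\hbox{for all }j\in J.
\end{equation}
The rational numbers $x_j=(2r_j+1)/(2y_j)$ satisfy
\begin{equation}\label{eq:x}
x_j^2=a(N+j)+\frac1{4y_j^2}.
\end{equation}

We claim that for large $N$ the points $(j,x_j)$, $j\in J$, lie on a line. This is the divided difference argument familiar from the counting of rational points near a curve. Let $f(t)=\sqrt{a(N+t)}$. For $t\ge0$ we have $|f''(t)|\le s/N^2$, and (\ref{eq:x}) gives $0<x_j-f(j)\le1/(8Y^2s)$. For $h<i<j$ in $J$ let
\[
\Delta=(j-i)x_h-(j-h)x_i+(i-h)x_j.
\]
The same combination of the values of $f$ equals $\frac12(j-i)(j-h)(i-h)f''(t)$ for some $t\in[h,j]$. Therefore
\[
|\Delta|\le\frac{T^3s}{N^2}+\frac T{Y^2s}.
\]
Now $2y_hy_iy_j\Delta$ is an integer. To estimate it, we apply (\ref{eq:y}) to all three factors in the first term. In the second term we apply (\ref{eq:bin}) to two factors and (\ref{eq:y}) to the third. We get
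\[
|2y_hy_iy_j\Delta|\le\frac{16T^3N^{1-3\varepsilon}}{s^2}+\frac{4TN^{1-\varepsilon/2}}{s^2}\le20T^3N^{-\varepsilon/2}.
\]
So $\Delta=0$ as soon as $N^{\varepsilon/2}>20T^3$, which we now assume. This proves the claim.

Let $\gamma\in\Q$ be the slope of the line, and let $q$ be its denominator. For $i<j$ in $J$, (\ref{eq:x}) gives
\[
\gamma=\frac{x_j-x_i}{j-i}=\frac{a+\vartheta}{x_i+x_j}\qquad\hbox{with }|\vartheta|\le\frac14.
\]
Hence $0<\gamma\le a/s=s/N$, and so $q\ge N/s$.

On the other hand, set $z_j=2\,T!\,y_j$. The first expression for $\gamma$ shows that $q$ divides $\lcm(z_i,z_j)$ for all $i\ne j$ in $J$. Thus each prime power dividing $q$ divides all the $z_j$ with at most one exception. It follows that $q^{k-1}$ divides $\prod_{j\in J}z_j$. By (\ref{eq:y}),
\[
\Bigl(\frac Ns\Bigr)^{k-1}\le q^{k-1}\le(4\,T!)^k\Bigl(\frac Ns\Bigr)^kN^{-k\varepsilon}.
\]
Since $k\varepsilon\ge1$, this yields $\sqrt N\le s\le(4\,T!)^k$.
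\end{proof}

\section{Bounding the thresholds}

We keep the notation $m$, $R_k$, $R$ of the introduction. The ratios $R_k/R_{k-1}=m/d_k$ are non-increasing, so the sequence $\log R_k$ is concave. Since $R_0=R_g=1$, all the $R_k$ are at least $1$. For $g\ge4$ concavity also gives $R_k\ge R$ for $2\le k\le g-2$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\kappa$ be as in Proposition \ref{prop:pell}. Take $T=2\kappa+1$ and a corresponding $N_0\ge2$. These numbers depend only on $\varepsilon$. We will apply Proposition \ref{prop:flags} with
\[
(k_0,\dots,k_s)=\begin{cases}
(0,2,3)&\hbox{if $g=3$ and $R_2\ge R_1$,}\\
(0,1,3)&\hbox{if $g=3$ and $R_2<R_1$,}\\
(0,2,4)&\hbox{if $g=4$,}\\
(0,2,3,\dots,g-2,g)&\hbox{if $g\ge5$.}
\end{cases}
\]
We call $k_1,\dots,k_{s-1}$ the inner indices. In all cases $R_k\ge R$ for every inner index $k$. If $k$ is not inner we set $n_k=1$. If $k$ is inner we take
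\[
n_k=\lfloor R_k\rfloor+j_k\qquad\hbox{with }1\le j_k\le T,
\]
where $j_k$ is chosen as follows.

The only graded pieces which can be surfaces are the first and the last one. By Proposition \ref{prop:flags}, the $\Q$-polarization of such a surface is proportional to a polarization of type $(1,an_k)$. Here $k$ is the adjacent inner index, and $a$ is $d_2/d_1$ or $d_g/d_{g-1}$. We claim that the $j_k$ can be chosen so that each of these surfaces satisfies
\begin{equation}\label{eq:large}
\rho(an_k)\ge\frac{R^{1-\varepsilon}}{N_0}.
\end{equation}
If $\lfloor R_k\rfloor<N_0$ then $R<N_0$, and every $j_k$ will do. Otherwise, by Proposition \ref{prop:pell}, all but at most $\kappa$ values of $j_k$ give
\[
\rho(an_k)>\lfloor R_k\rfloor^{1-\varepsilon}\ge\frac{R^{1-\varepsilon}}2.
\]
An inner index is adjacent to at most two surfaces, and $T>2\kappa$. This proves the claim.

Let $(A,\l)$ and $(C_i,\eta_i)$ be given by Proposition \ref{prop:flags} for these choices. Set $u_i=n_{k_i}/R_{k_i}$ for $0\le i\le s$. Then $1\le u_i\le1+T/R$ and $\chi(\l_{B_i})=m^{k_i}u_i$. Writing $c_i=\dim C_i$, we get $\chi(\eta_i)=m^{c_i}u_i/u_{i-1}$. Therefore
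\[
\Bigl(1+\frac TR\Bigr)^{-1}\le m\,\chi(\eta_i)^{-1/c_i}\le1+\frac TR.
\]
If $C_i$ is a curve, its thresholds are equal to $\chi(\eta_i)^{-1}$. If $C_i$ is a surface then, by Theorem \ref{thm:RI} and (\ref{eq:large}), they differ from $\chi(\eta_i)^{-1/2}$ by a factor at most $(1+N_0R^{\varepsilon-1})^{1/2}$. Corollary \ref{cor:flag} now gives
\[
\frac{\beta^1_A(\l)}{\beta^0_A(\l)}\le\Bigl(1+\frac TR\Bigr)^2\Bigl(1+\frac{N_0}{R^{1-\varepsilon}}\Bigr)<1+\frac{C_\varepsilon}{R^{1-\varepsilon}},
\]
where $C_\varepsilon=(T+1)^2(N_0+1)$. As the last inequality is strict, we can enclose the two thresholds between two positive rational numbers whose ratio satisfies the same bound. By Subsection \ref{subs:point}(c), the bound then holds for the general polarized abelian variety of the given type.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
We show that $R\ge(d_g/d_1)^\theta$. For $g=3$ this follows from $R_1R_2=d_3/d_1$. For $g\ge4$ we have
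\[
d_1d_2^{\,g-2}d_g\le m^g\le d_1d_{g-1}^{\,g-2}d_g.
\]
Since $R_2=m^2/(d_1d_2)$ and $R_{g-2}=d_{g-1}d_g/m^2$, this gives
\[
R_2^{\,g}\ge\Bigl(\frac{d_g}{d_1}\Bigr)^2\Bigl(\frac{d_2}{d_1}\Bigr)^{g-4},\qquad
R_{g-2}^{\,g}\ge\Bigl(\frac{d_g}{d_1}\Bigr)^2\Bigl(\frac{d_g}{d_{g-1}}\Bigr)^{g-4},
\]
as required. The inequalities of the statement now follow from Theorem \ref{thm:A} and (\ref{eq:RR}). For the last assertion, note that $\chi(E_{\lambda\l})/\rk E_{\lambda\l}=\lambda^g\chi(\l)$. So its hypothesis implies $\lambda>\beta^1_A(\l)$.
\end{proof}

\section{Semihomogeneous vector bundles and exact values}

\subsection{The kernel of the evaluation map. } Let $\xi<\eta$ be two $\Q$-polarizations on $A$. Regarding $\NS(A)_\Q$ as the space of symmetric elements of $\mathrm{Hom}(A,\widehat A)_\Q$, we can form the class
\[
\zeta=(\xi^{-1}-\eta^{-1})^{-1}\in\NS(A)_\Q.
\]
In a suitable basis of $T_eA$ the three Hermitian forms are
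\begin{equation}\label{eq:diag}
\eta=\mathrm{diag}(1),\qquad\xi=\mathrm{diag}(t_j),\qquad\zeta=\mathrm{diag}\Bigl(\frac{t_j}{1-t_j}\Bigr),
\end{equation}
with $0<t_j<1$. In particular $\zeta$ is ample. For proportional classes the next lemma is contained in \cite[Proposition 4.2]{AP}.

\begin{lemma}\label{lem:kernel}
Let $E=E_\eta$, and let $\K$ be the kernel of the evaluation map $H^0(A,E)\otimes\OO_A\to E$. Then
\[
h^0(\K\langle\zeta\rangle)=\rk E\cdot\chi(\eta+\zeta)\cdot h^0_A(\xi).
\]
\end{lemma}

\begin{proof}
Let $F=E_\zeta$ and let $D\subset A\times A$ be the diagonal. For every $\alpha\in\widehat A$,
\[
H^0(A,\K\otimes F\otimes P_\alpha)=H^0\bigl(A\times A,\I_D\otimes(E\boxtimes(F\otimes P_\alpha))\bigr),
\]
because both sides are the kernel of the multiplication map
\[
H^0(A,E)\otimes H^0(A,F\otimes P_\alpha)\to H^0(A,E\otimes F\otimes P_\alpha).
\]
Every twist $E\otimes P_{\alpha'}$ is a translate of $E$, and every translate of $F$ is a twist of $F$. So every twist of $E\boxtimes F$ by a point of $\widehat A\times\widehat A$ takes the form $E\boxtimes(F\otimes P_\alpha)$ after translation by a point of $D$. The bundle $E\boxtimes F$ is simple and semihomogeneous. Taking the minimum of the dimensions over $\alpha$, and applying (\ref{eq:test}) on $A$ and on $A\times A$, we obtain
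\[
\rk F\cdot h^0(\K\langle\zeta\rangle)=\rk E\cdot\rk F\cdot h^0(\I_D\langle\eta\boxplus\zeta\rangle).
\]
Now we apply Lemma \ref{lem:quotient} to $D$. The restriction of $\eta\boxplus\zeta$ to $D\cong A$ is $\eta+\zeta$. The difference map identifies the quotient with $A$, and by (\ref{eq:min}) the quotient $\Q$-polarization is $(\eta^{-1}+\zeta^{-1})^{-1}=\xi$.
\end{proof}

The first assertion of the next proposition is a form of the obstruction found in \cite[Lemma 5.1]{AP}.

\begin{proposition}\label{prop:formula}
Let $\eta$ be a $\Q$-polarization such that $E=E_\eta$ is generically globally generated, with $\rk E=r$ and $\chi(E)=r+1$. Let $\xi<\eta$ be a $\Q$-polarization, and set $\xi'=(r+1)\xi-r\eta$.
\begin{enumerate}
\item If $\xi'$ is ample then $h^0_A(\xi)>0$.
\item If $E$ is globally generated outside a closed subset of codimension at least two, then
\[
h^0_A(\xi)=\begin{cases}\chi(\xi')/(r+1)&\hbox{if $\xi'$ is ample,}\\0&\hbox{otherwise.}\end{cases}
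\]
\item If $g\ge2$ then $E$ is not globally generated.
\end{enumerate}
\end{proposition}

\begin{proof}
The sheaf $\K$ is reflexive of rank one, hence a line bundle. Taking determinants we find $\K\cong(\det E)^{-1}\otimes\OO_A(Z)$, where $Z$ is an effective divisor supported on the locus where $E$ is not generated. So the class of $\K$ is $[Z]-r\eta$, and $[Z]$ is nef. In the basis (\ref{eq:diag}),
\[
\zeta-r\eta=\mathrm{diag}\Bigl(\frac{(r+1)t_j-r}{1-t_j}\Bigr),\qquad\eta+\zeta=\mathrm{diag}\Bigl(\frac1{1-t_j}\Bigr).
\]
Thus $\zeta-r\eta$ is ample if and only if $\xi'$ is, and
\[
\frac{\chi(\zeta-r\eta)}{r\,\chi(\eta+\zeta)}=\frac{\chi(\xi')}{r\,\chi(\eta)}=\frac{\chi(\xi')}{r+1}.
\]
Now (1) follows from Lemma \ref{lem:kernel}. So does (2), where $Z=0$.

If $E$ were globally generated, the sequence $0\to\K\to\OO_A^{\oplus r+1}\to E\to0$ would be exact. Since $\mathrm{ch}(E)=r\exp(\eta)$, we would get $r\eta^2+r^2\eta^2=0$. This is impossible for $g\ge2$.
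\end{proof}

\subsection{Exact values for general abelian varieties. }

\begin{proof}[Proof of Theorem \ref{thm:C}]
The dual type satisfies the hypothesis with $g-k$ and $d_1d_g/M$ in place of $k$ and $M$, and with $r$ and $c$ interchanged. By Subsection \ref{subs:point}(b) the two statements are equivalent. So we can assume that $c=r+1$.

We apply Proposition \ref{prop:flags} to the complete flag, with the integers
\[
n_j=\frac{M^j}{d_1\cdots d_j}\quad\hbox{for }j\le k,\qquad n_j=\frac{d_{j+1}\cdots d_g}{M^{g-j}}\quad\hbox{for }j>k.
\]
The $j$-th graded piece is an elliptic curve of degree $d_jn_j/n_{j-1}$. This degree is $M$ for $j\ne k+1$, and $cM/r$ for $j=k+1$. By Corollary \ref{cor:flag} and Subsection \ref{subs:point}(c), the general $(A,\l)$ of the given type satisfies
\[
\frac r{cM}\le\beta^0_A(\l)\le\beta^1_A(\l)\le\frac1M.
\]
Let $\eta=\l/M$. By (\ref{eq:rank}) the bundle $E_\eta$ has rank $r$ and Euler characteristic $r+1$. By the last inequality it is generically globally generated (\cite[Proposition 3.3]{AP}). It is not globally generated, by Proposition \ref{prop:formula}(3). Hence $\beta^1_A(\l)=1/M$. Moreover, by Proposition \ref{prop:formula}(1), $h^0_A(t\eta)>0$ for all rational $t$ with $r/c<t<1$. Hence $\beta^0_A(\l)=r/(cM)$.
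\end{proof}

\begin{remark}\label{rem:optimal}
Let $g=3$ or $4$, and take $k=2$ and $c=r+1$ in Theorem \ref{thm:C}. Then $R_2=r(1+1/r)^{2/g}$, and $R=R_2$ because $m\ge M\ge d_2$. So
\[
\frac{\beta^1_A(\l)}{\beta^0_A(\l)}=1+\frac1r\ge1+\frac1R.
\]
For threefolds this applies to the types $(1,\,a,\,ab(ab^2+1))$ for all $a,b\ge1$, with $M=ab$ and $r=ab^2$. For fourfolds it applies, for example, to the types $(1,n,n,n(n+1))$, with $M=r=n$.

In any dimension, the general member of type $(1,n,\dots,n,n(n+1))$ has
\[
\beta^1_A(\l)\sqrt[g]{\chi(\l)}=\Bigl(1+\frac1n\Bigr)^{1/g},\qquad\frac{d_g}{d_1}=n(n+1).
\]
So Corollary \ref{cor:B} cannot hold with an exponent $\theta>\frac12$.
\end{remark}

\subsection{Irrational thresholds. }

\begin{proof}[Proof of Theorem \ref{thm:D}]
The $\lambda_j$ are the eigenvalues of the Hermitian form $\eta$ with respect to $\n$. For $t\in\Q^+$ we have $t\n<\eta$ if and only if $t<\lambda_1$. The class $(r+1)t\n-r\eta$ is ample if and only if $t>t_0:=\frac r{r+1}\lambda_g$. By hypothesis $t_0<\lambda_1$. Proposition \ref{prop:formula}(2) shows that $h^0_A(t\n)=0$ for $t\le t_0$, while
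\begin{equation}\label{eq:explicit}
h^0_A(t\n)=\frac{\chi(\n)}{r+1}\prod_{j=1}^g\bigl((r+1)t-r\lambda_j\bigr)>0\qquad\hbox{for }t_0<t<\lambda_1.
\end{equation}
We conclude by Subsection \ref{subs:point}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:E}]
Since $[K:\Q]$ divides $g$, there is an abelian variety of dimension $g$ with endomorphism algebra $K$ (\cite[Theorem 5]{S}). It is simple. Choose a principally polarized variety in its isogeny class, and let $X$ be a connected \'etale double cover of it. The principal polarization pulls back to an ample line bundle $L$ on $X$ with $h^0(X,L)=2$.

The pencil $|L|$ has no fixed divisor. Otherwise its fixed and its moving part would both be ample, because $X$ is simple. Minkowski's inequality for determinants would then give $\chi(L)^{1/g}\ge2$, which is false for $g\ge2$. So Theorem \ref{thm:D} applies to $E=L$, with $r=1$. Let $\eta$ be the class of $L$.

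The Rosati involution is the identity on the totally real field $K$. Hence every $a\in K$ determines a class $\eta_a\in\NS(X)_\Q$, with $\varphi_{\eta_a}=\varphi_\eta\circ a$ (\cite[\S5.2]{BL}). The eigenvalues of $\eta_a$ with respect to $\eta$ are the numbers $\tau(a)$, where $\tau$ runs through the embeddings $K\to\R$. Each of them has multiplicity $g/[K:\Q]$.

Since $K$ is dense in $K\otimes\R$, we can choose $a$ so that the $\tau(a)$ are distinct, lie in the interval $(1,2)$, and have the real number $a\in K\subset\R$ as their minimum. In particular $K=\Q(a)$. Let $q$ be a positive integer such that $\n=q\eta_a$ is integral. The eigenvalues of $\eta$ with respect to $\n$ are the numbers $1/(q\tau(a))$, so $\lambda_g<2\lambda_1$. By Theorem \ref{thm:D},
\[
\beta^0_X(\n)=\frac1{2qa}.
\]
By (\ref{eq:explicit}) the function $h^0_X(t\n)$ vanishes to order $g/[K:\Q]$ as $t$ tends to this value from above. By Subsection \ref{subs:point}(b), the dual $(A,\l)=(\widehat X,\hat\n)$ has the required properties.
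\end{proof}

\section{Problems, remarks and variants}

\subsection{The exact value for very general abelian varieties. } On surfaces, and in Theorem \ref{thm:C}, the gap between the two thresholds comes from a bundle $E_{\lambda\l}$ whose Euler characteristic and rank differ by one. By (\ref{eq:rank}), for $\lambda=a/b$ the difference is $(\chi(\l)a^g-b^g)/u$, where $u$ divides $\chi(\l)$. For $g=2$ this leads to a Pell equation, which is solvable whenever $\chi(\l)$ is not a square. For $g\ge3$ it leads to Thue equations, which have finitely many solutions and may have none with $ab\neq0$.

This suggests the following question. Let $g\ge3$, and assume that $|\chi(E_{\lambda\l})-\rk E_{\lambda\l}|$ is large in terms of $g$ for every $\lambda\in\Q^+$. Are both thresholds of the very general member equal to $\chi(\l)^{-1/g}$? We cannot prove this in any case where that number is irrational.

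Flags can come very close. For the type $(1,1,1,n^2)$ we have $R_2=n$, so we can take $n_2=n$ in Proposition \ref{prop:flags}, with no rounding. The two surfaces have $\Q$-polarizations proportional to the types $(1,n)$ and $(1,n^3)$, and $\rho(n^3)\ge\rho(n)$. Hence the general member satisfies
\[
\frac{\beta^1_A(\l)}{\beta^0_A(\l)}\le1+\frac1{\rho(n)}.
\]
For $n=61$ we have $\rho(n)=883159524$.

\subsection{The exponent in dimension at least five. } By Corollary \ref{cor:B} and Remark \ref{rem:optimal}, for $g\ge5$ the best exponent $\theta$ lies between $2/g$ and $1/2$. A positive answer to the previous question would make three-dimensional graded pieces available at the two ends of the flag, which is where our argument loses.

\subsection{Simple abelian varieties. } In Corollary \ref{cor:B} the word ``general'' cannot be replaced by ``simple''. Take $[K:\Q]=g$ in the proof of Corollary \ref{cor:E}. The variety constructed there has
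\[
\beta^1_A(\l)\sqrt[g]{\chi(\l)}=\frac1{\beta^0_X(\n)\sqrt[g]{\chi(\n)}}=\frac{2^{1-1/g}\,a}{N_{K/\Q}(a)^{1/g}}.
\]
This tends to $2^{1-1/g}$ when all the conjugates of $a$ tend to $1$. At the same time $d_g/d_1$ tends to infinity, because a compact set of ample rays contains only finitely many primitive classes with bounded $\chi$.

\end{document}
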